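\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CX}{\mathrm{CX}}
\newcommand{\lead}{\operatorname{lead}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Quantum circuit optimization below two CNOTs per interaction on a qubit chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limited connectivity makes dense interactions expensive on near-term quantum computers. A standard test case for hardware-aware circuit optimization is the cost layer of the quantum approximate optimization algorithm (QAOA) on a chain of $n$ qubits, with one ZZ rotation for each pair. The best known circuits use $n^2+O(n)$ CNOT gates, or two per pair. We present an exact, ancilla-free circuit with $\lceil(5n^2+13n)/6\rceil-6$ CNOTs, or asymptotically $5/3$ per pair. It works for arbitrary angles. Its depth is linear in $n$, with a larger constant than in earlier circuits. We also prove two lower bounds for linear depth. Circuits of CNOTs and Z rotations need $(1-o(1))n^2$ CNOTs, so the earlier constructions are optimal in their class and our saving requires non-diagonal single-qubit gates. Clifford circuits with one inserted rotation per pair need $(2/3-o(1))n^2$ CNOTs.
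\end{abstract}

\maketitle

\section{Introduction}

On noisy intermediate-scale quantum devices \cite{preskill}, the size of a useful computation is limited by gate errors, and two-qubit gates typically contribute most. When only neighboring qubits can be coupled, many of these gates merely transport information. Quantum circuit optimization therefore has to take the hardware layout into account.

F\"osel, Niu, Marquardt and Li \cite{foesel} approached this task with reinforcement learning (RL), for a qubit chain with Z-Rotation, Phased-X and CNOT gates. Besides random circuits, they treated one real algorithm, QAOA \cite{farhi} for MaxCut on a complete graph. For six qubits and two cycles, their agent lowered the total gate count from $142$ to $138$ and the depth from $75$ to $66$. This raises the question of how much can be saved on this family of circuits as $n$ grows.

Analytical constructions have since made substantial progress. SWAP networks spend three CNOTs per qubit pair \cite{weidenfeller}. The Parity Twine circuits of Klaver \textit{et al.}\ \cite{klaver} and Dreier \textit{et al.}\ \cite{dreier} spend two, with $n^2-1$ CNOTs per cycle. Xu, Liu and Li \cite{xu} recently reduced the depth needed when the inputs must be decoded again, using $19n^2/18+O(n)$ CNOTs. To our knowledge, no construction for general couplings on a chain has gone below two CNOTs per pair, and the best asymptotic lower bound has been one. (The bound $10/9$ of Ref.~\cite{dreier} concerns sets of parities in which no two sum to a third, which excludes the present case.)

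In this work, we reduce the cost to $5/3$ CNOTs per pair, within the gate set of Ref.~\cite{foesel}. The key observation is that a Parity Twine chain, run in a rotated basis, can perform half of each of many iSWAP gates without additional CNOTs. We also raise the lower bound for linear-depth circuits, to $2$ for CNOT networks and to $4/3$ for general Clifford networks. Table~\ref{tab} gives an overview. All our results are analytical.

\begin{table}[h]
\caption{Resources for all $\binom n2$ ZZ rotations on an $n$-qubit chain. The constructions return the input qubits up to a permutation. Parity Twine reaches depth $2n+2$ per QAOA cycle if the state stays in a parity encoding \cite{klaver}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & CNOT count & CNOT depth\\ \hline
SWAP network \cite{weidenfeller} & $\frac32n^2+O(n)$ & $3n+O(1)$\\
Xu, Liu and Li \cite{xu} & $\frac{19}{18}n^2+O(n)$ & $\frac73n+O(1)$\\
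Parity Twine \cite{klaver,dreier} & $n^2-1$ & $4n-4$\\
This work (Theorem~\ref{thm:upper}) & $\frac56n^2+O(n)$ & $<14n$\\ \hline
Any CNOT network (Theorem~\ref{thm:lower}) & $\ge(1-o(1))n^2$ & $O(n)$ assumed\\
Any Clifford network (Theorem~\ref{thm:lower}) & $\ge(\frac23-o(1))n^2$ & $O(n)$ assumed
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Technique}

\subsection{Circuit optimization as a problem of exposing parities}
\label{sec:expose}

The qubits $0,\dots,n-1$ form a chain, and $\CX(c,t)$ denotes a CNOT from $c$ to a neighboring qubit $t$. Our target is
\begin{equation}
U(\theta)=\exp\Big(-\mathrm i\sum_{i<j}\theta_{ij}Z_iZ_j\Big).
\end{equation}
This includes the QAOA cost layer of every weighted graph. As in Ref.~\cite{dreier}, count and depth refer to CNOT gates only. Global phases are ignored.

A \textit{Clifford network} is a circuit of nearest-neighbor CNOTs and single-qubit Clifford gates. A \textit{CNOT network} has no single-qubit gates. Let $K_t$ be the part of a network up to CNOT layer $t$. A vector $v\in\mathbb F_2^n$ stands for a parity of the input bits $x_0,\dots,x_{n-1}$, and its operator at time $t$ is the Pauli operator
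\begin{equation}
K_tZ^vK_t^\dagger,\qquad Z^v=\prod_iZ_i^{v_i}.
\label{eq:op}
\end{equation}
We call $v$ \textit{exposed} at $(k,t)$ if this operator acts only on qubit $k$. A single-qubit rotation inserted there multiplies the circuit, on its input side, by $\exp(-\mathrm i\theta Z^v)$ with any desired $\theta$. Our task is thus to expose all pair parities $x_i+x_j$ with few CNOTs. This viewpoint is standard for CNOT networks \cite{amy,klaver} and for Clifford networks \cite{flow}.

Whenever the circuit so far maps computational basis states to basis states, up to phases, we describe it by listing the parities held by the qubits. Each listed parity is exposed.

\subsection{Circuit transformations}

Our building block acts on $m+1$ consecutive qubits, numbered $0,\dots,m$ here. It is based on the Parity Twine chain \cite{klaver,dreier}, which implements
\begin{equation}
P:\ (u,v_1,\dots,v_m)\mapsto(v_1+u,\dots,v_m+u,u).
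\end{equation}
To exchange neighboring qubits, we use the iSWAP-type gate
\begin{equation}
S=e^{-\mathrm i\frac\pi4(XX+YY)}\ \propto\ \mathrm{SWAP}\cdot e^{\mathrm i\frac\pi4ZZ}.
\label{eq:S}
\end{equation}
A \textit{matching} $M$ is a set of disjoint bonds $(j,j+1)$ with $1\le j<m$, and $S_M$ applies $S$ to each of them.

\begin{lemma}
\label{lem:pass}
(a) There is a circuit for $P$ with $2m$ CNOTs that exposes all $v_j+v_{j+1}$. We call it a Z pass.

(b) For any two matchings $M$ and $M'$, there is a Clifford network for $P\,S_{M'}S_M$ with $2m+|M|+|M'|$ CNOTs. We call it a Y pass.
\end{lemma}

\begin{proof}
(a) Put $A_j=\CX(j,j-1)$ and $B_j=\CX(j-1,j)$. Applying $A_j$ and then $B_j$ maps $(u,v_j)$ to $(v_j+u,u)$. Hence the sequence $A_1,B_1,\dots,A_m,B_m$ implements $P$. The gates $B_j$ and $A_{j+1}$ have the same target and commute, so we can use the order
\begin{equation}
A_1,\ A_2,B_1,\ A_3,B_2,\ \dots,\ A_m,B_{m-1},\ B_m.
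\end{equation}
Between $A_{j+1}$ and $B_j$, qubit $j$ holds $v_j+v_{j+1}$.

(b) Let $X_M$ be the product of $\exp(-\mathrm i\frac\pi4X_jX_{j+1})$ over the bonds of $M$, and define $Y_M$ and $Z_M$ likewise. Then $S_M=X_MY_M=Y_MX_M$, so
\begin{equation}
P\,S_{M'}S_M=(PX_{M'}P^\dagger)\,(P\,Y_{M'}Y_M)\,X_M.
\label{eq:key}
\end{equation}
Flipping $v_j$ flips only output $j-1$ of $P$. This means
\begin{equation}
PX_jP^\dagger=X_{j-1}\qquad(1\le j\le m).
\label{eq:shift}
\end{equation}
The two outer factors in Eq.~\eqref{eq:key} therefore consist of $|M|+|M'|$ nearest-neighbor gates $\exp(-\mathrm i\frac\pi4XX)$. Each is one CNOT up to single-qubit Clifford gates.

For the middle factor, insert gates $\exp(-\mathrm i\frac\pi4Z)$ into a Z pass to obtain $PZ_{M'}Z_M$. The gate $V_j=\exp(-\mathrm i\frac\pi4X_j)$ satisfies $V_jZ_jV_j^\dagger=-Y_j$. With Eq.~\eqref{eq:shift}, we get
\begin{equation}
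(V_0\cdots V_{m-1})\,PZ_{M'}Z_M\,(V_1\cdots V_m)^\dagger=P\,Y_{M'}Y_M.
\end{equation}
The left side contains $2m$ CNOTs.
\end{proof}

A Y pass thus performs two layers of swaps at one CNOT per swap. It does not expose the parities of the swapped pairs, but a neighboring Z pass can do so without extra CNOTs.

\subsection{Representation of Clifford networks by tokens}

For the lower bounds, we translate an arbitrary network into moves of tokens. The tokens are a labeled version of the stabilizer endpoints in the clipped gauge of Nahum \textit{et al.}\ \cite{nahum}.

The \textit{support} of $v\ne0$ at time $t$ is that of the operator \eqref{eq:op}. Let $\ell_t(v)$ be its leftmost qubit. The \textit{width} is the distance between its leftmost and rightmost qubits. We use three facts.
\begin{enumerate}
\item[(F1)] Each end of a support moves by at most one qubit per layer.
\item[(F2)] The vectors supported on a given set of $q$ qubits form a subspace of dimension at most $q$, because their operators commute.
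\item[(F3)] Let $L_k$ and $R_k$ be the spaces of vectors supported on the qubits $<k$ and $\ge k$, respectively. Then $k-\dim L_k=(n-k)-\dim R_k$. Indeed, both sides equal the entanglement entropy of the stabilizer state $K_t|0\dots0\rangle$ across this cut \cite{fattal}.
\end{enumerate}

Fix an ordered basis $v_1,\dots,v_n$ of $\mathbb F_2^n$. For a subspace $W$, let $\lead W$ be the set of indices that occur as the last nonzero coordinate of a vector in $W$. This set has $\dim W$ elements and is monotone in $W$. For each index $i$, place a red token on the qubit $k$ with $i\in\lead L_{k+1}\setminus\lead L_k$. Place a blue token on the qubit $k$ with $i\in\lead R_k\setminus\lead R_{k+1}$.

\begin{lemma}
\label{lem:token}
Every qubit carries two tokens. Single-qubit gates move no token. A CNOT either moves no token, or exchanges one token of one of its qubits with one token of the other. In a CNOT network, every qubit always carries one token of each color.
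\end{lemma}

\begin{proof}
By (F3), the first $k$ qubits carry $\dim L_k+n-\dim R_k=2k$ tokens. Single-qubit gates preserve all supports.

A CNOT on qubits $k-1$ and $k$ can change only $L=L_k$ and $R=R_k$, say to $L'$ and $R'$. Tokens can thus move only between these two qubits. Let $\Sigma$ on qubit $k-1$ and $\Sigma'$ on qubit $k$ be the Pauli operators that are $Z$ on the control and $X$ on the target. Up to a phase, the gate multiplies a Pauli operator by $\Sigma'$ if it anticommutes with $\Sigma$, and by $\Sigma$ if it anticommutes with $\Sigma'$.

Hence $L\cap L'$ consists of the elements of $L$ that commute with $\Sigma$, and it has codimension at most one in $L$. So at most one red token moves right, and only if some $v\in L\setminus L'$ exists. The gate is its own inverse, so likewise at most one blue token moves right, and only if some $v'\in R'\setminus R$ exists.

Suppose both vectors exist. Before the gate, the operator of $v$ lies left of the cut and anticommutes with $\Sigma$. The operator of $v'$ is then $\Sigma$ times an operator right of the cut. The two anticommute, which is impossible for operators of the form \eqref{eq:op}. So at most one token moves right, and equally many move left.

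In a CNOT network, $\dim L_k=k$ for all $k$, so each qubit carries exactly one red token.
\end{proof}

Next we show that reordering well-localized vectors costs gates. The final counting step is the known inversion bound for Winkler's problem of sorting pairs in bins, see Ref.~\cite{ito}.

\begin{lemma}
\label{lem:inv}
Let $\lambda\ge\rho\ge1$ be integers. Let $v_1,\dots,v_a$ be linearly independent vectors of width at most $\rho$ at two times $s<s'$. Call $\{i,j\}$ inverted if $\ell(v_j)-\ell(v_i)$ is above $2\lambda$ at one of these times and below $-2\lambda$ at the other. One can delete at most $8n\rho/\lambda$ indices such that, if $I$ inverted pairs remain, there are at least $4I/3$ CNOTs between the two times. In a CNOT network, there are at least $2I$.
\end{lemma}

\begin{proof}
Extend $v_1,\dots,v_a$ to an ordered basis in which they come first, and let $W$ be their span. Consider one of the two times. Write $\ell_i=\ell(v_i)$, and let $p_i$ be the position of red token $i\le a$. Since $v_i$ has no support beyond $\ell_i+\rho$, we have $p_i\le\ell_i+\rho$.

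For a cut $k$, split each $z\in L_k\cap W$ as $z_-+z_+$, where $z_-$ combines the $v_i$ with $\ell_i<k$ and $z_+$ the others. The support of $z_+$ starts at $k$ or later. Since $z_+=z+z_-$, it ends at $k-1+\rho$ or earlier. By (F2), the possible $z_+$ span at most $\rho$ dimensions. Therefore
\begin{equation}
\#\{i\le a:p_i<k\}=\dim(L_k\cap W)\le\#\{i\le a:\ell_i<k\}+\rho.
\end{equation}
Summing over $k$ gives $\sum_i(\ell_i-p_i)\le n\rho$. So the nonnegative numbers $\ell_i+\rho-p_i$ sum to at most $2n\rho$, and at most $2n\rho/\lambda$ of them exceed $\lambda$. For all other indices, $p_i\in[\ell_i-\lambda,\ell_i+\rho]$.

The mirrored argument, applied to the right ends of the supports, places all but $2n\rho/\lambda$ of the blue tokens $i\le a$ in $[\ell_i-\rho,\ell_i+\lambda]$. Delete the exceptional indices for both colors and both times. Every remaining token is within $\lambda$ of its $\ell_i$. For each remaining inverted pair, all four token pairs therefore reverse their strict order.

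Assign to each pair of tokens the sign, $-1$, $0$ or $1$, of the difference of their positions. The absolute changes of these signs must add up to at least $8I$. One exchange changes the sign of the exchanged pair by $2$. It also changes four signs by $1$, namely those between a moving token and one of the two resting tokens on the same two qubits. By Lemma~\ref{lem:token}, at least $8I/6$ CNOTs are needed.

In a CNOT network, count only token pairs of equal color. Their signs must change by at least $4I$ in total. The two exchanged tokens have one color and the two resting tokens have the other, so each gate contributes at most $2$.
\end{proof}

\section{Results}

\subsection{QAOA-MaxCut circuit}

\begin{theorem}
\label{thm:upper}
For all $n\ge4$ and all angles, $U(\theta)$ followed by the reversal of the qubit order can be implemented exactly on an $n$-qubit chain, without ancillas, with
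\begin{equation}
N(n)=\Big\lceil\frac{5n^2+13n}{6}\Big\rceil-6
\label{eq:N}
\end{equation}
CNOTs, $O(n^2)$ single-qubit gates, and CNOT depth below $14n$.
\end{theorem}

The QAOA mixer consists of single-qubit gates, and the reversal only relabels the qubits. Thus $N(n)$ is also the CNOT count of a full QAOA cycle.

To prove the theorem, we build a network $G_n$ for the pairs with $i+j\le n-1$, and then join it to a reversed network for the other pairs. In effect, the pairs are grouped into triples of indices with a fixed sum modulo $n$, as in the classical solution of the orchard problem \cite{orchard}. Each triple accounts for three pairs and five CNOTs.

\paragraph{Layout} Let $H=\lfloor(n-1)/3\rfloor$. The network $G_n$ runs through the stages $h=H,H-1,\dots,0$. The \textit{leaves} of stage $h$ are the indices $I_h=\{h+1,\dots,n-1-2h\}$. After stage $h$, the qubits hold
\begin{equation}
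\big(\underbrace{x_0+x_1,\ \dots,\ x_{h-1}+x_h}_{h\text{ qubits}},\ \
\underbrace{(x_j+x_h)_{j\in I_h}}_{\text{in some order}},\ \ x_h,\ \
\underbrace{x_{n-2h},\ \dots,\ x_{n-1}}_{2h\text{ qubits}}\big).
\label{eq:state}
\end{equation}

Stage $H$ applies $\CX(k+1,k)$ for $k=0,\dots,H-1$, in this order. It then applies a Z pass with $u=x_H$ across the next $|I_H|\le2$ qubits.

Each stage $h<H$ begins with a pass that carries $u=x_h+x_{h+1}$ from qubit $h$ across the $m=n-4-3h$ leaves $I_{h+1}$. This turns each $x_j+x_{h+1}$ into $x_j+x_h$. The type of pass is specified below. Now put $a=h+1$, $b=n-2-2h$ and $c=b+1$. Abbreviate $x_h+x_a$ by $ha$, $x_a$ by $a$, and so on. On the four qubits that follow the old leaves, the stage ends with seven nearest-neighbor CNOTs, one per arrow:
\begin{align}
(ha,a,b,c)&\to(ha,ab,b,c)\to(hb,ab,b,c)\to(hb,ab,a,c)\to(hb,ha,a,c)\nonumber\\
&\to(hb,ha,h,c)\to(hb,ha,hc,c)\to(hb,ha,hc,h).
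\label{eq:end}
\end{align}
This appends the leaves $b,a,c$, in this order, and establishes Eq.~\eqref{eq:state}. It also exposes the pair $\{a,b\}$.

\paragraph{Order of the leaves} Put $\sigma_h=n-1-h$. Define the \textit{$h$-order} by sorting indices by increasing distance from $\sigma_h/2+1/4$. For $h<H$, let $E_h$ be the set of pairs in $I_{h+1}$ with sum $\sigma_h$, and put $E_H=\emptyset$.

The interval $I_{h+1}$ is symmetric about $\sigma_h/2$, so $|E_h|=\lfloor m/2\rfloor$. Both the $(h+1)$-order and the $h$-order sort it by distance from $\sigma_h/2$. They differ only in how they break ties: the former puts the smaller index first, and the latter the larger. Hence the pairs of $E_h$ are adjacent in both orders, and swapping them turns one order into the other. Since $a+b=\sigma_h$ and $a<b$, the appended leaves $b,a,c$ continue the $h$-order.

After stage $H$, the leaves are in $H$-order. (If there are two, they are $H+1,H+2$, and $\sigma_H=2H+2$.) For the later stages, we choose the passes as follows.
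\begin{itemize}
\item For odd $h$, use a Z pass and postpone the swaps $E_h$ to the next stage.
\item For even $h$, use a Y pass that first swaps $E_{h+1}$ and then $E_h$.
\end{itemize}
By induction, the leaves are in $h$-order after each even stage $h$, including the last. A Z pass in an odd stage $h<H$ meets the leaves in $(h+1)$-order. By Lemma~\ref{lem:pass}(a), it exposes all pairs of both $E_{h+1}$ and $E_h$. So every $E_h$ with $h\ge1$ is exposed.

For example, for $n=7$ the three stages produce
\[
(01,12,2,3,4,5,6),\qquad(01,13,12,14,1,5,6),\qquad(03,04,02,05,01,06,0).
\]

\paragraph{Exposed pairs} We claim that $G_n$ exposes every pair $i<j$ with $i+j\le n-1$, except possibly those in $E_0$. Let $h=n-1-i-j\ge0$.
\begin{itemize}
\item If $h\ge i$, then $i<j\le n-1-2i$. So $i\le H$ and $j\in I_i$, and the pair occurs in Eq.~\eqref{eq:state} after stage $i$.
\item If $h<i$, then $n-1\ge3h+3$, so $h<H$. For $i=h+1$, the pair is $\{a,b\}$ in Eq.~\eqref{eq:end}. For $i\ge h+2$, it belongs to $E_h$.
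\end{itemize}

\paragraph{Joining two halves} The output of $G_n$ is
\begin{equation}
(x_{j_1}+x_0,\ \dots,\ x_{j_{n-2}}+x_0,\ x_{n-1}+x_0,\ x_0),
\label{eq:mid1}
\end{equation}
where $j_1,\dots,j_{n-2}$ lists $1,\dots,n-2$ by distance from $n/2-1/4$.

Now consider $G_{n-1}$, acting on the first $n-1$ qubits of the reversed list $(x_{n-1},\dots,x_0)$. It sees $x_j$ under the index $j'=n-1-j$. The pairs with $i'+j'\le n-2$ are exactly the missing pairs, those with $i+j\ge n$. Its final leaves are sorted by
\[
\big|j'-\tfrac{n-2}{2}-\tfrac14\big|=\big|j-\big(\tfrac n2-\tfrac14\big)\big|,
\]
which is the same order as before. Its output is therefore
\begin{equation}
(x_{j_1}+x_{n-1},\ \dots,\ x_{j_{n-2}}+x_{n-1},\ x_{n-1},\ x_0).
\label{eq:mid2}
\end{equation}

We convert \eqref{eq:mid1} into \eqref{eq:mid2} with $2n-4$ CNOTs. Apply $\CX(k+1,k)$ for $k=0,1,\dots,n-3$, and then for $k=n-4,\dots,0$. This adds qubit $n-2$ to all qubits on its left. Finish with $\CX(n-1,n-2)$. The first $n-3$ of these gates expose all pairs of consecutive entries of $j_1,\dots,j_{n-2}$. These include the sets $E_0$ of both halves.

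The complete network is $G_n$, then this conversion, then the inverse of $G_{n-1}$. The inverse passes through the same parities in the opposite order, so all pairs are exposed.

By Eq.~\eqref{eq:S}, the network equals $\exp(\mathrm i\frac\pi4\sum_{i<j}\eta_{ij}Z_iZ_j)$ followed by the reversal. Here $\eta_{ij}$ is $+1$ for pairs swapped by a Y pass in the first half, $-1$ for those in the second half, and $0$ otherwise. Inserting one rotation with angle $\theta_{ij}+\eta_{ij}\pi/4$ for each pair, as in Sec.~\ref{sec:expose}, gives the required unitary.

\paragraph{Gate count} Let $g(n)$ be the CNOT count of $G_n$, so that $g(1)=0$, $g(2)=2$ and $g(3)=4$. We charge the swaps $E_h$ to stage $h$. A stage $h<H$ then costs $2m+\lfloor m/2\rfloor+7$. Going from $n-3$ to $n$ adds one such stage, with $m=n-4$, and one gate to the initial stage. Hence
\begin{equation}
g(n)=g(n-3)+2n+\lfloor n/2\rfloor-2.
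\end{equation}
The total $N(n)=g(n)+g(n-1)+2n-4$ thus takes the values $16,26,37$ for $n=4,5,6$, and obeys $N(n)=N(n-3)+5n-1$. The right side of Eq.~\eqref{eq:N} has the same initial values and the same recursion.

\paragraph{Depth} Within a stage $h<H$, number the qubits from the start of the pass, as in Lemma~\ref{lem:pass}. Run $A_j$ at time $2j-2$ and $B_j$ at time $2j+1$. Run the XX gate for a bond $(j,j+1)$ at time $2j-3$ if the bond is in $M$, and at time $2j+4$ if it is in $M'$. In the latter case it acts on qubits $j-1$ and $j$. Run the gates of Eq.~\eqref{eq:end} at times $2m+2,\dots,2m+8$.

This respects the gate order on every qubit, and qubit $j$ is used only at times in $[2j-5,2j+6]$. In the next stage, the same qubit has number $j+1$, so successive stages can be offset by $10$ time steps. Each stage lies within its own times $[-1,2n]$, and stage $H$ has at most $H+4$ gates. The depth of $G_n$ is therefore at most $2n+11H<6n$. Two halves and the conversion take fewer than $14n$ layers. This proves Theorem~\ref{thm:upper}.\qed

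\subsection{Limits of optimization for large circuits}

We now bound what any optimizer, learned or not, can achieve with networks of linear depth.

\begin{theorem}
\label{thm:lower}
For all $C,\varepsilon>0$, the following holds for all sufficiently large $n$. A Clifford network on an $n$-qubit chain with CNOT depth at most $Cn$ that exposes $E$ different pair parities contains at least $\frac43E-\varepsilon n^2$ CNOTs. If it is a CNOT network, it contains at least $2E-\varepsilon n^2$.
\end{theorem}

The idea is to give each input bit a trajectory and to find a time scale on which most trajectories are nearly straight. Two such trajectories that meet must either cross or stay close, and few pairs can stay close. The scale is chosen by a standard pigeonhole argument, in the spirit of coarse differentiation \cite{efw}.

\begin{proof}
Fix an integer $r\ge\max(6,2C)$. Put $J=r^7$, $w=\lceil(Cn+1)/r^{2J}\rceil$ and $D=r^{2J}w$. For large $n$, we have $w\le n$ and $Cn<D\le2Cn$. Pad the network with empty layers to depth $D$. Assign to each of the $E$ pairs one point $(k,t)$ with $0\le t<D$ where it is exposed.

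We will discard $O(n^2/r)$ pairs and apply Lemma~\ref{lem:inv} to the rest. The implied constants depend only on $C$, and $n$ is taken large in terms of $r$ and $C$.

\paragraph{Trajectories} Divide the $(k,t)$ plane into cells of size $w\times w$. There are at most $2nD/w^2$ cells, a number bounded independently of $n$. The pairs assigned to a cell are the edges of a graph, from which we omit isolated vertices. By (F1), their parities are all supported on the same $3w$ qubits at the first time of the cell. The dimension of their span is $\sum_\kappa(|\kappa|-1)$, summed over the connected components $\kappa$ of the graph. By (F2),
\begin{equation}
\sum_\kappa(|\kappa|-1)\le3w.
\label{eq:rank}
\end{equation}
Discard the pairs in components with at most $w/r$ vertices. By Eq.~\eqref{eq:rank}, these are at most $3w^2/(2r)$ per cell, and so $O(n^2/r)$ in total. At most $6r$ components remain in each cell.

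Call two indices equivalent if they belong to exactly the same remaining components, over all cells. The number of classes is bounded independently of $n$. Choose a representative $i^*$ for the class of $i$, and discard all pairs that contain a representative. For large $n$, these are at most $n^2/r$ pairs.

For every other index, let $v_i$ be the vector of the parity $x_i+x_{i^*}$. These vectors are linearly independent. If $i$ lies in a remaining component, then so does $i^*$, and $v_i$ is a sum of parities exposed in that cell. By (F1), this gives the following property.
\begin{enumerate}
\item[($*$)] If a remaining pair $\{i,j\}$ is assigned to $(k,t)$, then $v_i$ and $v_j$ are supported in $[k-2w,k+2w]$ at time $t$.
\end{enumerate}

Consider a time window $[s,s+\tau)$ with $\tau\ge w$. If a remaining pair $\{i,j\}$ is assigned to it, then ($*$) and (F1) show that at time $s$, the support of $v_j$ is within $6\tau$ of $\ell_s(v_i)$. By (F2), we obtain:
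\begin{enumerate}
\item[($**$)] Each index belongs to at most $13\tau$ remaining pairs of the window.
\end{enumerate}

\paragraph{Time scale} For $p=0,\dots,J$, divide $[0,D)$ into windows of length $\tau_p=D/r^{2p}$. Call $i$ \textit{active} in a window if a remaining pair containing $i$ is assigned to it. Its \textit{velocity} in the window starting at $s$ is $[\ell_{s+\tau_p}(v_i)-\ell_s(v_i)]/\tau_p$, which lies in $[-1,1]$. Summing over the non-representative indices and the windows of level $p$, define
\begin{equation}
\alpha_p=\tau_p\sum\mathbf 1[\text{active}],\qquad
\beta_p=\tau_p\sum(\text{velocity})^2.
\end{equation}
Both lie in $[0,nD]$. The sequence $\alpha_p$ is nonincreasing. The velocity in a window is the mean of the velocities in its $r^2$ subwindows. Hence $\beta_{p+1}-\beta_p$ is $\tau_{p+1}$ times the sum of the squared deviations from these means, and is nonnegative. So there is a level $p<J$ with
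\begin{equation}
(\alpha_p-\alpha_{p+1})+(\beta_{p+1}-\beta_p)\le2nD/J.
\label{eq:scale}
\end{equation}
Fix this level, and write $\tau=\tau_p$ and $\tau'=\tau/r^2\ge w$.

Call $i$ \textit{regular} in a window if it is active in every subwindow, and if all its subwindow velocities are within $1/r^2$ of its window velocity. Each index that is active but not regular in a window contributes at least $\tau'/r^4=\tau/r^6$ to the left side of Eq.~\eqref{eq:scale}. There are thus at most $2nD/(r\tau)$ such combinations of index and window. By ($**$), they account for $O(n^2/r)$ pairs, which we discard.

\paragraph{Crossings} Fix a window $[s,s+\tau)$ and a regular index $i$. Since $i$ is active in the first and last subwindows, ($*$) and (F1) bound the width of $v_i$ at times $s$ and $s+\tau$ by $4w+2\tau'\le6\tau'$. Also, $\ell_t(v_i)$ stays within $2\tau'$ of the linear interpolation between its values at these two times. Indeed, the deviation at subwindow boundaries is at most $\tau/r^2=\tau'$. By (F1), it grows by at most $\tau'$ within distance $\tau'/2$ of a boundary.

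Apply Lemma~\ref{lem:inv} to the regular indices, with $\rho=6\tau'$ and $\lambda=r\tau'=\tau/r$. It deletes at most $48n/r$ indices. We discard their pairs in this window, which number $O(n\tau/r)$ by ($**$).

We also discard the pairs of the window with $|\ell(v_j)-\ell(v_i)|\le2\lambda$ at one of its two ends. For a given $i$ and a given end, all such $v_j$ are supported on $4\lambda+\rho+1$ qubits. By (F2), this removes another $O(n\tau/r)$ pairs. Over all $D/\tau$ windows, these two steps remove $O(n^2/r)$ pairs.

Let $\{i,j\}$ be a surviving pair of the window, assigned to time $t$. Let $\delta$ be the linear interpolation of $\ell(v_j)-\ell(v_i)$ between the ends of the window. By ($*$) and the bound on the deviations,
\[
|\delta(t)|\le4w+4\tau'\le8\tau'<2\lambda.
\]
At both ends, however, $|\delta|>2\lambda$. The two end values must therefore have opposite signs, so the pair is inverted.

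Different windows contain different gates. Summing Lemma~\ref{lem:inv} over the windows gives at least $\frac43\big(E-O(n^2/r)\big)$ CNOTs, and at least $2\big(E-O(n^2/r)\big)$ in a CNOT network. Choosing $r$ large enough completes the proof.
\end{proof}

Setting $E=\binom n2$ gives the last two rows of Table~\ref{tab}.

The bound $(1-o(1))n^2$ applies to every ancilla-free, linear-depth circuit of CNOTs and Z rotations that implements $U(\theta)$ up to a qubit permutation, provided that all $\theta_{ij}/\pi$ are irrational. This follows from the usual phase-polynomial argument, cf.\ Ref.~\cite{amy}. Such a circuit applies a phase $e^{-\mathrm if(x)}$ with $f(x)=\sum_v\phi_v(-1)^{v\cdot x}$, where $v$ runs over $0$ and the exposed parities. The difference $f(x)-\sum_{i<j}\theta_{ij}(-1)^{x_i+x_j}$ lies in $2\pi\mathbb Z$ for every $x$. If $x_i+x_j$ were not exposed, taking its Fourier coefficient would give $\theta_{ij}\in2^{1-n}\pi\mathbb Z$, a contradiction.

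\subsection{Discussion}

\paragraph{Gate set} Theorems~\ref{thm:upper} and \ref{thm:lower} separate two classes of linear-depth circuits. With CNOTs and Z rotations, Parity Twine is optimal to leading order. With Phased-X gates as well, one sixth of its CNOTs can be removed, although the target $U(\theta)$ is diagonal. An advantage of Clifford circuits over CNOT circuits has been seen before for small linear reversible maps \cite{bravyi}. Here it changes the leading coefficient.

\paragraph{Circuit size} We have $N(n)<n^2-1$ for all $n\ge11$. For $12$ and $50$ qubits, a QAOA cycle needs $140$ and $2186$ CNOTs, compared with $143$ and $2499$ for Parity Twine. For smaller instances, such as the six-qubit example of Ref.~\cite{foesel}, our construction does not improve on Parity Twine. We make no claim about the random circuits of Ref.~\cite{foesel}.

\paragraph{Count vs.\ depth} Our circuit uses more single-qubit gates than Parity Twine, and our depth bound, which we have not optimized, is larger by a constant factor. The construction is therefore suited to the regime in which CNOT errors dominate idle and single-qubit errors.

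\section{Conclusion}

We have shown that all pairwise ZZ rotations on a qubit chain can be implemented in linear depth with asymptotically $5/3$ CNOTs per pair. The previous value of two is the optimum for linear-depth circuits of CNOTs and Z rotations, and no linear-depth Clifford network can go below $4/3$. Since the angles are arbitrary, the construction also applies to weighted optimization problems and to Trotter steps of long-range Ising models.

The exact constant for Clifford networks, between $4/3$ and $5/3$, remains open. So does the question whether the lower bounds hold without the depth restriction, or with ancillas. For automated optimization, Eq.~\eqref{eq:key} provides a transformation that could be added to the rule set of an RL agent.

\end{document}
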